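# Rotation is a shift: a short proof of the Jara–Ştefan theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jara and Ştefan proved that the relative cyclic module of an $H$-Galois extension $A/B$ is isomorphic to a cyclic module built from $H$ and $A/[A,B]$. We give a short, self-contained proof that uses one algebra endomorphism and one trace relation. Independently, we give a short proof of their computation of cyclic homology with induced coefficients, under weaker hypotheses.

## 1. The theorem and earlier proofs

Throughout, $H$ is a Hopf algebra over a field $k$. Its antipode $S$ need not be bijective. We write $\Delta h=h_{(1)}\otimes h_{(2)}$, and $\rho(m)=m_{(0)}\otimes m_{(1)}$ for right coactions. Tensor products of right $H$-modules carry the diagonal action unless we say otherwise.

Let $A$ be a right $H$-comodule algebra and let $B=\{b\in A:\rho(b)=b\otimes1\}$. The extension $A/B$ is *$H$-Galois* if
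$$\beta:A\otimes_BA\to A\otimes H,\qquad p\otimes q\mapsto (p\otimes 1)\rho(q)$$
is bijective. For a $B$-bimodule $X$ put $X_B=X/[X,B]$, and write $\bar z$ for the class of $z$. Since $\rho$ is a $B$-bimodule map, $A_B$ is an $H$-comodule.

**The relative cyclic module.** For an $A$-bimodule $M$, the relative Hochschild simplicial module is
$$Z_n(A/B,M)=(M\otimes_BA^{\otimes_Bn})_B .$$
It is spanned by the classes $[m|a_1|\cdots|a_n]$, whose entries are numbered from $0$. For $i<n$ the face $d_i$ multiplies entries $i$ and $i+1$, and
$$d_n[m|a_1|\cdots|a_n]=[a_nm|a_1|\cdots|a_{n-1}].$$
The degeneracy $s_i$ inserts $1$ after entry $i$. For $M=A$, the rotation $t[a_0|\cdots|a_n]=[a_n|a_0|\cdots|a_{n-1}]$ gives the usual cyclic module $Z_*(A/B)$.

**The Hopf side.** For a left $H$-module $N$ put
$$Z_n(H,N)=H^{\otimes(n+1)}\otimes_HN.$$
The face $\delta_i$ applies $\varepsilon$ to the $i$-th factor $H$, and the degeneracy $\sigma_i$ applies $\Delta$ to it $(0\le i\le n)$. If $N$ is also a right comodule, consider the formula
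$$\tau\big((h_0,\dots,h_n)\otimes_Hm\big)=(h_nm_{(1)},h_0,\dots,h_{n-1})\otimes_Hm_{(0)}.\tag{1}$$
One calls $N$ a *modular crossed module*, or a stable anti-Yetter–Drinfeld module [HKRS], if
$$\rho(hm)=h_{(2)}m_{(0)}\otimes h_{(3)}m_{(1)}S(h_{(1)}),\qquad m_{(1)}m_{(0)}=m.\tag{2}$$

The following is the main theorem of Jara and Ştefan [JS, Theorem 3.7]. We include its version with coefficients [JS, Proposition 3.3] and the assertion that $A_B$ satisfies (2).

**Theorem 1.** *Let $A/B$ be $H$-Galois and let $M$ be an $A$-bimodule.*

*(a) $M_B$ is a left $H$-module under the Ulbrich–Miyashita action*
$$h\bar m=\sum_j\overline{q_jmp_j},\qquad\text{where }\ \beta\Big(\sum_jp_j\otimes q_j\Big)=1\otimes h.$$
*There is a natural simplicial isomorphism $\lambda:Z_*(A/B,M)\to Z_*(H,M_B)$, and $HH_*(A/B,M)\cong\operatorname{Tor}^H_*(k,M_B)$.*

*(b) Formula (1) is well defined on $Z_*(H,A_B)$, and $\lambda t=\tau\lambda$. Hence $Z_*(H,A_B)$ is a cyclic module isomorphic to $Z_*(A/B)$, and $HC_*(A/B)\cong HC_*(H,A_B)$.*

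*(c) $A_B$ is a modular crossed module.*

### Earlier proofs

Jara and Ştefan construct the action from an algebra structure on $(A\otimes_BA)^B$. They derive (2) from Schneider's identities for the translation map $h\mapsto\beta^{-1}(1\otimes h)$, and use (2) to show that $\tau$ is well defined. They then compare the operators by calculations with $n$-fold Sweedler indices.

Böhm and Ştefan [BS] extend the theorem to $\times_R$-Hopf algebras, within a theory of distributive laws of (co)monads. Hassanzadeh and Rangipour [HR] give an equivariant extension.

The most conceptual proof I know is that of Maszczyk and Sütlü [MS], which also covers module coalgebra-Galois extensions. They regard $\beta$ as a morphism of corings and attach a Hopf-algebroid cyclic object to each coring (compare [R]). They identify these two intermediate cyclic objects with the two sides of the theorem. They also prove (2) for their coefficient module and compare that module with $A_B$.

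### What is new

The isomorphism below is that of [JS], and the presentation of $A_B$ in Step 2 is that of [MS]. Both are derived here from scratch. For commutative algebras, iterating the Galois map is familiar from Amitsur cohomology [CHR].

The new point, to my knowledge, is to carry out the whole comparison in the ordinary tensor product algebra $A\otimes H\otimes H\otimes\cdots$, where the coaction becomes an *endomorphism* $\theta$. This has three effects.

* Faces and degeneracies come from algebra maps that only change the exponents of $\theta$.
* Rotation is $\theta$ itself. One calculation shows both that $\tau$ exists and that it corresponds to $t$.
* The identities (2) and the cyclic identities on the Hopf side become consequences of the isomorphism.

The proof uses no translation-map identities, corings, bialgebroids or distributive laws. The isomorphism is established without the antipode and without any calculation with iterated Sweedler indices. Section 2 is the entire proof. We do not treat the more general settings of [BS, HR, MS].

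Section 3 reproves and strengthens the main computation of [JS].

## 2. Proof of Theorem 1

Put $A_n=A\otimes H^{\otimes n}$, with factorwise multiplication, and embed $A_n$ in $A_{n+1}$ by $r\mapsto r\otimes1$. On the union $A_\infty$ define the *shift*
$$\theta(a\otimes h_0\otimes h_1\otimes\cdots)=\rho(a)\otimes h_0\otimes h_1\otimes\cdots .$$
It is an algebra endomorphism, it fixes $B$, and it maps $A_n$ into $A_{n+1}$. For $a\in A=A_0$, the element $\theta^j(a)\in A_j$ is the $j$-fold coaction of $a$.

Likewise put $M_n=M\otimes H^{\otimes n}$. The union $M_\infty$ is an $(A,A_\infty)$-bimodule.

### Step 1. The bijection

The map
$$w_n:M\otimes_BA^{\otimes_Bn}\to M_n,\qquad m\otimes a_1\otimes\cdots\otimes a_n\mapsto m\,\theta(a_1)\theta^2(a_2)\cdots\theta^n(a_n)$$
is well defined because $\theta$ fixes $B$. It is bijective. Indeed, for $M=A$ we have $w_0=\mathrm{id}$ and $w_{n+1}(a\otimes z)=a\,\theta(w_nz)$, which says that
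$$w_{n+1}=(\beta\otimes\mathrm{id})(\mathrm{id}\otimes_Bw_n).$$
For general $M$, apply $M\otimes_A-$.

Let $Q_n$ be the quotient of $M_{n+1}$ by the *trace relation*
$$\langle a\,r\rangle_n=\langle r\,\theta^{n+1}(a)\rangle_n\qquad(a\in A,\ r\in M_{n+1}),\tag{$*$}$$
where $\langle r\rangle_n$ denotes the class of $r$.

Put $X=M\otimes_BA^{\otimes_Bn}$. The bijection $w_{n+1}:X\otimes_BA\to M_{n+1}$ is left $A$-linear, and it turns right multiplication by $a$ into right multiplication by $\theta^{n+1}(a)$. It therefore induces $(X\otimes_BA)_A\cong Q_n$. Also $X_B\cong(X\otimes_BA)_A$, through the mutually inverse maps $\bar z\mapsto\overline{z\otimes1}$ and $\overline{z\otimes a}\mapsto\overline{az}$. Composing gives a natural bijection
$$\lambda:Z_n(A/B,M)\to Q_n,\qquad\lambda[m|a_1|\cdots|a_n]=\langle m\,\theta(a_1)\cdots\theta^n(a_n)\rangle_n.\tag{3}$$

### Step 2. The target

For $n=0$, (3) identifies $M_B$ with $Q_0$, which is the cokernel of
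$$A\otimes M\otimes H\to M\otimes H,\qquad a\otimes m\otimes h\mapsto am\otimes h-ma_{(0)}\otimes ha_{(1)}.\tag{4}$$
This map commutes with left multiplication on the factor $H$, so $M_B$ is a left $H$-module. The action is the one stated in (a). Indeed, if $1\otimes h=\sum p_j\theta(q_j)$, then $(*)$ gives
$$\langle m\otimes h\rangle_0=\sum\langle mp_j\theta(q_j)\rangle_0=\sum\langle q_jmp_j\rangle_0 .$$

Apply the right exact functor $H^{\otimes(n+1)}\otimes_H-$ to (4). This replaces $h$ by an element $v\in H^{\otimes(n+1)}$. Since $ma_{(0)}\otimes va_{(1)}=(m\otimes v)\theta^{n+1}(a)$, the resulting relations are exactly $(*)$. Thus we may identify
$$Q_n=Z_n(H,M_B),\qquad\langle m\otimes v\rangle_n=v\otimes_H\bar m.\tag{5}$$

### Step 3. Faces and degeneracies

Applying $\varepsilon$ or $\Delta$ to the $i$-th factor $H$ defines algebra endomorphisms $\delta_i,\sigma_i$ of $A_\infty$. Under (5), the faces and degeneracies send $\langle mr\rangle_n$ to $\langle m\,\delta_i(r)\rangle_{n-1}$ and $\langle m\,\sigma_i(r)\rangle_{n+1}$, for $m\in M$ and $r\in A_{n+1}$.

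For $a\in A$, the element $\theta^j(a)$ has $1$ in all factors $H$ numbered $j$ or higher. So the counit and coassociativity axioms give
$$\delta_i\theta^j(a)=\begin{cases}\theta^j(a)&j\le i,\\ \theta^{j-1}(a)&j>i,\end{cases}\qquad\quad\sigma_i\theta^j(a)=\begin{cases}\theta^j(a)&j\le i,\\ \theta^{j+1}(a)&j>i.\end{cases}$$

Apply these rules to the product in (3).

* The map $\sigma_i$ skips the exponent $i+1$. This inserts the entry $1$ there, so $\sigma_i\lambda=\lambda s_i$.
* For $i<n$, the map $\delta_i$ gives entries $i$ and $i+1$ the same exponent. This multiplies them, so $\delta_i\lambda=\lambda d_i$.
* The map $\delta_n$ leaves the product unchanged. Relation $(*)$ in $Q_{n-1}$ then moves $a_n$ to the front, so $\delta_n\lambda=\lambda d_n$.

Hence $\lambda$ is a simplicial isomorphism.

### Step 4. Rotation is the shift

Let $M=A$. Put $\tilde t=\lambda t\lambda^{-1}$ on $Q_n$, and drop the subscript $n$ from the brackets. By $(*)$,
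$$\big\langle\theta\big(a_0\theta(a_1)\cdots\theta^n(a_n)\big)\big\rangle=\langle a_n\,\theta(a_0)\cdots\theta^n(a_{n-1})\rangle=\lambda t[a_0|\cdots|a_n].$$
Since $w_n$ is onto, this says that
$$\tilde t\langle r\rangle=\langle\theta(r)\rangle\qquad\text{for all }r\in A_n.$$

Now let $r\in A_n$ and $u=p\,\theta(q)$, with $p,q\in A$. Using $(*)$ twice, we get
$$\tilde t\langle r\,\theta^n(u)\rangle=\tilde t\langle q\,r\,\theta^n(p)\rangle=\langle\theta(q)\,\theta(r)\,\theta^{n+1}(p)\rangle=\langle u\,\theta(r)\rangle .$$
Such elements $u$ span $A_1$, so the two outer terms agree for every $u\in A_1$. Taking $u=1\otimes h_n$ and $r=a\otimes h_0\otimes\cdots\otimes h_{n-1}$ gives
$$\tilde t\langle a\otimes h_0\otimes\cdots\otimes h_n\rangle=\langle a_{(0)}\otimes h_na_{(1)}\otimes h_0\otimes\cdots\otimes h_{n-1}\rangle .$$
By (5), this is formula (1). So $\tau$ is well defined and equals $\lambda t\lambda^{-1}$. The cyclic identities transfer from $Z_*(A/B)$, which proves (b).

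### Step 5. The remaining assertions

The antipode enters only now. For a right $H$-module $V$, the map
$$V\otimes H\to V\otimes H,\qquad v\otimes h\mapsto vS(h_{(1)})\otimes h_{(2)}\tag{6}$$
is an isomorphism from the diagonal module to the free module on the vector space $V$. Its inverse is the $H$-linear map $v\otimes h\mapsto vh_{(1)}\otimes h_{(2)}$.

So $E_n=H^{\otimes(n+1)}$ is a free right $H$-module. The complex $E$, with differential $\sum(-1)^i\delta_i$ and augmentation $\varepsilon$, is contracted by $v\mapsto1\otimes v$. Thus $E$ is a free resolution of $k$, and $Z_*(H,M_B)=E\otimes_HM_B$ computes $\operatorname{Tor}^H_*(k,M_B)$. This completes (a).

The second identity in (2) is the case $\langle a\rangle_0=\langle\theta(a)\rangle_0$ of $(*)$. For the first, let $m\in A_B$ and apply $\tau$ to the equality $(1,1)\otimes_Hhm=(h_{(1)},h_{(2)})\otimes_Hm$. This gives
$$\big((hm)_{(1)},1\big)\otimes_H(hm)_{(0)}=\big(h_{(2)}m_{(1)},h_{(1)}\big)\otimes_Hm_{(0)}.$$
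Under the isomorphism $H^{\otimes2}\otimes_HA_B\cong H\otimes A_B$ given by (6), this reads
$$(hm)_{(1)}\otimes(hm)_{(0)}=h_{(3)}m_{(1)}S(h_{(1)})\otimes h_{(2)}m_{(0)}.$$
This proves (c). ∎

## 3. Induced coefficients

Let $K\subseteq H$ be a Hopf subalgebra and $N$ a modular crossed $K$-module. The induced module $\operatorname{Ind}N=H\otimes_KN$ has the coaction
$$h\otimes_Km\mapsto(h_{(2)}\otimes_Km_{(0)})\otimes h_{(3)}m_{(1)}S(h_{(1)}).$$

**Theorem 2.** *Suppose that $K$ is cocommutative and that $H$ is flat as a right $K$-module. Suppose that $N=\bigoplus_{x\in\Gamma}N_x$, where $\Gamma$ is a set of central group-like elements of $K$ and $N_x=\{m:\rho(m)=m\otimes x\}$. Let $\Gamma_f$ be the set of elements of finite order in $\Gamma$, and assume that their orders are invertible in $k$. Put $K_x=K/(1-x)K$. Then*
$$HC_n(H,\operatorname{Ind}N)\cong\bigoplus_{x\in\Gamma_f}\bigoplus_{i\ge0}\operatorname{Tor}^{K_x}_{n-2i}(k,N_x)\ \oplus\bigoplus_{x\in\Gamma\setminus\Gamma_f}\operatorname{Tor}^{K_x}_n(k,N_x).$$

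Jara and Ştefan [JS, Theorem 5.11] assume in addition that $K$ is pointed and that $\operatorname{char}k=0$. For pointed $K$, their hypothesis that the coefficient coalgebra of $N$ is cosemisimple and central is equivalent to the decomposition above.

The model for the result is Burghelea's theorem on group algebras [Bu]. For $x=1$, see also [KR]. As in [JS], the use of hyper-Tor follows the proof of Karoubi's theorem in [W, §9.7].

The proof in [JS] passes through a Shapiro lemma, separable Galois extensions, a faithful flatness theorem and a freeness theorem for pointed Hopf algebras. We replace all of these by the computation of a single cyclic module $P$. We use two textbook facts.

* Every cyclic module has Connes' exact sequence [W, §9.6]
$$\cdots\to HH_n\to HC_n\to HC_{n-2}\xrightarrow{\mathsf B}HH_{n-1}\to\cdots.$$
On $HC_0$, the map $\mathsf B$ is induced, up to sign, by $(1+t)s_0$. By the five lemma, a cyclic map that is bijective on $HH_*$ is bijective on $HC_*$.
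* Let $T$ be a nonnegative complex of flat right $R$-modules, with a quasi-isomorphism to a complex $D$ whose differential is zero. Then [W, §5.7]
$$H_n(T\otimes_RN)\cong\bigoplus_j\operatorname{Tor}^R_{n-j}(D_j,N).\tag{7}$$

**Lemma.** *If $x\in K$ is group-like of infinite order, then right multiplication by $1-x$ is injective on $K$.*

*Proof.* Suppose $hx=h\ne0$. Write $h_{(1)}\otimes h_{(2)}\otimes h_{(3)}=\sum_jf_j\otimes g_j\otimes v_j$, with the $v_j$ in the smallest possible subspace $V\subseteq K$. This tensor is fixed by right multiplication by $x\otimes x\otimes x$. Hence $V\subseteq Vx$, and $V=Vx$ because $V$ is finite-dimensional. So all the elements
$$h\otimes x^n=\sum_jf_j\otimes S(g_j)v_jx^n$$
lie in the finite-dimensional space $\sum_jf_j\otimes S(g_j)V$. This contradicts the linear independence of distinct group-like elements. ∎

*Proof of Theorem 2.* By (2), cocommutativity and centrality, each $N_x$ is a $K$-submodule on which $x$ acts as the identity. Both sides commute with direct sums, so we may assume that $N=N_x$. Then $N$ is a module over $R=K_x$.

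The complex $E$ of Step 5 is free over $H$, so it is a flat resolution of $k$ over $K$. Define on $E$
$$t(h_0,\dots,h_n)=(h_nx,h_0,\dots,h_{n-1}).$$
This map is $K$-linear because $K$ is cocommutative and $x$ is central in $K$. Since $x$ is group-like, in degree $n$ we have
$$\delta_0t=\delta_n,\qquad\sigma_0t=t^2\sigma_n,\qquad\delta_it=t\delta_{i-1},\qquad\sigma_it=t\sigma_{i-1}\qquad(1\le i\le n),$$
and $t^{n+1}$ is the action of $x$. Thus $P=E\otimes_KR$ is a cyclic object in flat right $R$-modules.

We have $Z_*(H,\operatorname{Ind}N)=E\otimes_KN=P\otimes_RN$, and $\tau$ corresponds to $t\otimes\mathrm{id}$. Indeed, for $v\in H^{\otimes n}$ and $g,h\in H$, formula (1) sends $(v,g)\otimes_H(h\otimes_Km)$ to
$$\big(gh_{(3)}xS(h_{(1)}),v\big)h_{(2)}\otimes_Km=(gh_{(2)}x,vh_{(1)})\otimes_Km=t\big((v,g)h\big)\otimes_Km.$$

Let $T$ be the total cyclic complex of $P$. Its terms $T_n=P_0\oplus\cdots\oplus P_n$ are flat over $R$, and
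$$HC_*(H,\operatorname{Ind}N)=H_*(T\otimes_RN).$$
It remains to determine $T$ up to quasi-isomorphism.

*Case 1: $x$ has finite order $d$.* The central idempotent $\frac1d\sum_{i=0}^{d-1}x^i$ exhibits $R$ as a direct summand of $K$. So $HH_*(P)=\operatorname{Tor}^K_*(k,R)$ is $k$, concentrated in degree $0$. The maps $\varepsilon^{\otimes(n+1)}:P_n\to k$ form an $R$-linear map to the constant cyclic module $k$. This map is bijective on $HH_*$, hence on $HC_*$.

The total complex of the constant cyclic module has trivial $R$-action. Its homology is $k$ in each even degree $\ge0$ and zero otherwise. Like any complex of vector spaces, it maps quasi-isomorphically to its homology. Now (7) gives $\bigoplus_{i\ge0}\operatorname{Tor}^R_{n-2i}(k,N)$.

*Case 2: $x$ has infinite order.* By the lemma and the flatness of $E$, the sequence
$$0\to E\xrightarrow{\,1-x\,}E\to P\to0$$
is exact. The homology of $E$ is $k$ in degree $0$, and $1-x$ acts on it as zero. Hence $HH_0(P)=k$, the connecting map $\partial:HH_1(P)\to H_0(E)=k$ is bijective, and $HH_n(P)=0$ for $n\ge2$.

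The class $\mathsf B[1]$ is represented, up to sign, by $(1,1)+(x,1)$. The boundary of this element in $E$ is $1-x$. So $\partial\mathsf B[1]=\pm[1]$, and $\mathsf B:HC_0(P)\to HH_1(P)$ is bijective.

Connes' sequence now gives $HC_1(P)=HC_2(P)=0$, together with injections $HC_n(P)\to HC_{n-2}(P)$ for $n\ge3$. Thus $T$ is a flat resolution of $k$ over $R$, and $H_n(T\otimes_RN)=\operatorname{Tor}^R_n(k,N)$. ∎
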